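\documentclass[11pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\usepackage{theorem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ep}{\hfill $\square$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{propositionx}[theoremx]{Proposition}
\newenvironment{proof}{{\sc Proof:}}{\hfill $\square$\medskip}
\numberwithin{equation}{section}

\title{\bf A short proof of the classification of solvable\\
strongly hereditarily self-similar\\ $p$-adic analytic pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

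\begin{abstract}
Noseda and Snopce determined the solvable torsion-free $p$-adic analytic
pro-$p$ groups of dimension less than $p$ in which every non-trivial closed
subgroup acts faithfully and self-similarly on the $p$-ary tree.
We give a short and elementary proof of their theorem. It uses no Lie theory,
no classification in small dimension and no induction on the dimension.
The key step is a computation in the abelianization of a $2$-generated
metabelian group. We also show that the bound on the dimension is sharp.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{Mathematics Subject Classification (2020):}
Primary 20E18, 20E08; Secondary 22E20.}
\footnotetext{\textit{Key words:} self-similar group, virtual endomorphism,
pro-$p$ group, $p$-adic analytic group.}}

\tableofcontents

\section*{Introduction}

A group is \textbf{self-similar of index $p$} if it has a faithful
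self-similar action on the rooted $p$-ary tree that is transitive on the first
level; see \cite{Nek05} for background. This property need not pass to
subgroups. Following Noseda and Snopce \cite{NS22}, we call a non-trivial
finitely generated pro-$p$ group \textbf{strongly hereditarily self-similar of
index $p$} if each of its non-trivial finitely generated closed subgroups is
self-similar of index $p$. Our aim is to give a short proof of the main result
of their paper, \cite[Theorem A]{NS22}.

\begin{theoremx}[Noseda--Snopce]\label{tmain}
Let $G$ be a solvable torsion-free $p$-adic analytic pro-$p$ group whose
dimension $d$ is smaller than the prime $p$. The group $G$ is strongly
hereditarily self-similar of index $p$ if and only if it is isomorphic to one
of:
\begin{enumerate}
\item $\Zp^d$, with $d\ges 1$;
\item $G^d(s)=\Zp\ltimes\Zp^{d-1}$, with $d\ges 2$ and $s\ges 1$ an integer,
where $1\in\Zp$ acts on $\Zp^{d-1}$ as the scalar $1+p^s$.
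\end{enumerate}
\end{theoremx}

The original proof passes to $\Zp$-Lie lattices through Lazard's
correspondence, in the form given by Gonz\'alez-S\'anchez and Klopsch
\cite{GSK09}, and then proceeds by induction on $d$. The base of the induction
uses the list of the $3$-dimensional solvable Lie lattices and a case-by-case
study of their virtual endomorphisms. The inductive step needs a further
analysis of matrix equations in arbitrary dimension. Noseda and Snopce later
removed the assumption of solvability, again by Lie methods
\cite[Theorem F]{NS23}. We do not reprove that extension, nor the
$3$-dimensional classification \cite[Theorem C]{NS22}, which our argument
does not need.

The proof below takes place in $G$ itself. The hypothesis $d<p$ is used only to
see that an operator with scalar $p$-th power is scalar, and to dispose of
$p=2$. This suggests the following example, for which we know no earlier
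reference. It shows that `$d<p$' cannot be weakened to `$d\les p$'.

\begin{propositionx}\label{psharp}
Let $p$ be odd and let $\zeta$ be a primitive $p$-th root of unity. Let
$G=\Zp\ltimes\Zp[\zeta]$, where $1\in\Zp$ acts as multiplication by
$(1+p)\zeta$. Then $G$ is a metabelian torsion-free $p$-adic analytic pro-$p$
group of dimension $p$ that is strongly hereditarily self-similar of index $p$,
and it is isomorphic neither to $\Zp^p$ nor to any $G^p(s)$.
\end{propositionx}

\noindent
\textbf{Main strategy and outline of the paper.}
In \textbf{Section \ref{smet}} we prove the easy half of Theorem \ref{tmain},
and then the one obstruction that we need, \textbf{Proposition \ref{pkey}}.
It concerns a group $K=\gen{g}\ltimes W$, where $W$ is a cyclic
$\gen{g}$-module of rank at least $2$. In the main case, $W$ has a subgroup $M$
of index $p$ whose image in the abelianization of the domain of a virtual
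endomorphism has smaller exponent than the cyclic group $W/[K,K]$. This forces
$M$ to be invariant, and no equations for the virtual endomorphism have to be
solved. In \textbf{Section \ref{sgroups}} we deduce that every element of $G$
acts as a scalar on every closed abelian subgroup that it normalizes.
Theorem \ref{tmain} then follows by looking at a maximal abelian normal
subgroup. \textbf{Section \ref{sopen}} contains an open problem.

Several ingredients come from earlier work. The virtual endomorphism in
Proposition \ref{peasy} is the usual cyclic shift, used in
\cite[Proposition 1.40]{NS22}; cf.\ \cite[Section 2.9]{Nek05}. Cyclic modules
appear in one case of the proof of \cite[Theorem 1.34]{NS22}, and
Proposition \ref{pkey} takes over the role of
\cite[Propositions 1.13, 1.16, 1.20 and 1.25]{NS22}. In dimension $3$, the Lie
analogue of $M$ is among the invariant ideals found by computation in
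\cite[Proposition 1.20]{NS22}. Commutator subalgebras serve as invariant ideals
in both \cite{NS22} and \cite{NS23}, and the use of a maximal abelian normal
subgroup is a standard device for solvable groups. What is new is the
comparison of exponents, and the direct reduction of the theorem to it.
(Statement numbers for \cite{NS22} refer to the arXiv version of February 2020.)

\medskip

\noindent
\textbf{Notation.}
Angle brackets denote the closed subgroup generated by a set, and $K'$ is the
commutator subgroup of $K$. Closed abelian subgroups are regarded as
$\Zp$-modules and are often written additively. An element $g$ that normalizes
such a subgroup $V$ acts on it by conjugation. If $A$ is the resulting
operator, then $(A-1)v$ is the commutator $gvg^{-1}v^{-1}$.

\section{Results on metabelian groups}\label{smet}

A \textbf{virtual endomorphism of index $p$} of a group $K$ is a homomorphism
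$\varphi:H\to K$, where $H\les K$ has index $p$. A subgroup $N$ is
\textbf{$\varphi$-invariant} if $N\subseteq H$ and $\varphi(N)\subseteq N$,
and $\varphi$ is \textbf{simple} if no non-trivial normal subgroup of $K$ is
$\varphi$-invariant. The only fact about trees that we use is the standard
dictionary: \emph{a group is self-similar of index $p$ if and only if it has a
simple virtual endomorphism of index $p$}
(\cite[Chapter 2]{Nek05}, \cite[Proposition 1.3]{NS19}).

We also use two basic facts from \cite{DDMS}. In a finitely generated pro-$p$
group, a subgroup of index $p$ is open and normal, so it contains all $p$-th
powers and all commutators. In a $p$-adic analytic pro-$p$ group $G$, every
closed subgroup is finitely generated and has dimension at most $\dim G$, with
equality only if it is open.

\emph{Throughout this section $p$ is odd.}

\subsection{Self-similarity results}

We say that a pro-$p$ group $G$ is \textbf{of scalar type} if it has a closed
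normal subgroup $V\simeq\Zp^m$, $m\ges1$, such that $C_G(V)=V$ and every
element of $G$ acts on $V$ as a scalar. In that case $G/V$ is identified with a
closed subgroup $\Gamma$ of $1+p\Zp$, the Sylow pro-$p$ subgroup of $\Zp^*$.
Either $\Gamma=1$, or $\Gamma=\gen{1+p^s}\simeq\Zp$ for some $s\ges1$, so
$G\simeq\Gamma\ltimes V$. Hence \emph{the groups of scalar type are exactly the
groups $\Zp^d$ and $G^d(s)$}, with no bound on $d$.

\begin{lemma}\label{lext}
Let $V\simeq\Zp^m$, and let $\sigma:V_1\to V$ be a simple virtual endomorphism
of index $p$. If $\Gamma\les GL(V)$ preserves $V_1$ and commutes with $\sigma$,
then $\Gamma\ltimes V$ is self-similar of index $p$.
\end{lemma}

\begin{proof}
Define $\varphi:\Gamma\ltimes V_1\to\Gamma\ltimes V$ by
$\varphi(\gamma,v)=(\gamma,\sigma v)$. If $N$ is a $\varphi$-invariant normal
subgroup, then $N\cap V$ is $\sigma$-invariant, hence trivial. So $N$
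centralizes $V$. As $V$ is its own centralizer, $N=N\cap V=1$.
\end{proof}

\begin{proposition}\label{peasy}
Groups of scalar type are strongly hereditarily self-similar of index $p$.
\end{proposition}

\begin{proof}
Let $G=\Gamma\ltimes V$ be as above, with $V=\Zp^m$, and define
\[
\sigma:p\Zp\times\Zp^{m-1}\to V,\qquad
\sigma(x_1,\dots,x_m)=(x_2,\dots,x_m,x_1/p).
\]
Since $\sigma^m$ is division by $p$, a $\sigma$-invariant subgroup $N$
satisfies $N\subseteq pN$, so it is zero. By Lemma \ref{lext}, $G$ is
self-similar of index $p$.

Every non-trivial closed subgroup $S$ of $G$ is again of scalar type. Indeed,
if $S\cap V$ is trivial then $S$ embeds in $\Gamma$, so $S\simeq\Zp$.
Otherwise $S\cap V$ is its own centralizer in $S$, because a scalar other than
$1$ moves every non-zero vector.
\end{proof}

\subsection{A non-self-similarity result}

\begin{proposition}\label{pkey}
Let $V\simeq\Zp^m$ be a closed subgroup of a pro-$p$ group, and let $g$ be an
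element that normalizes $V$ and acts on it as $1+T$, with $T\in p\,\End(V)$.
Let $v\in V$ be such that $v$ and $Tv$ are linearly independent. Then
$K=\gen{g,v}$ is not self-similar of index $p$.
\end{proposition}

\begin{proof}
\textit{Step 1: the structure of $K$.} Put
\[
W=\Zp[T]v,\qquad M=pW+TW.
\]
These are normal subgroups of $K$, and $K=\gen{g}W$. Let
$f=\sum_{i=0}^n c_iX^i\in\Qp[X]$ be the monic polynomial of least degree with
$f(T)v=0$. By assumption $n\ges2$. The roots of $f$ are eigenvalues of $T$, so
each is $p$ times an element integral over $\Zp$. Hence $c_i\in p^{n-i}\Zp$,
and in particular $p\mid c_1$ and $p^2\mid c_0$. From $W\simeq\Zp[X]/(f)$ we
get $W/TW\simeq\Zp/c_0\Zp$ and $[W:M]=p$.

Since $p$ is odd, the binomial theorem gives
\begin{equation}\label{epower}
(1+T)^p-1=pUT\qquad\mbox{for some }U\in 1+p\,\End(V)\subseteq GL(V).
\end{equation}
So $g$ and $g^p$ have the same fixed points in $V$. Repeating the argument, we
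see that no $g^{p^j}$ fixes $v$, so none of these elements lies in $W$.
Therefore $\gen{g}\simeq\Zp$, $K=\gen{g}\ltimes W$, and
\[
K'=TW,\qquad K/K'\simeq\Zp\times\Zp/c_0\Zp .
\]
Let $I$ be the preimage in $K$ of the torsion subgroup of $K/K'$. Thus $I=K'$
if $c_0=0$, and $I=W$ otherwise.

\medskip

Now let $\varphi:H\to K$ be a virtual endomorphism of index $p$. We show that
one of the non-trivial normal subgroups $I$ and $M$ is $\varphi$-invariant.

\medskip

\noindent
\textit{Step 2: the case $I\subseteq H$.}
The subgroup $H$ contains $g^p$ and $M$, so $H'$ contains $((1+T)^p-1)M$.
By (\ref{epower}), this submodule of $K'=TW$ has the same rank as $K'$, hence
finite index in it. So every element of $H\cap I$ has a positive power in $H'$.
Since $\varphi(H')\subseteq K'$, it follows that
\begin{equation}\label{eiso}
\varphi(H\cap I)\subseteq I .
\end{equation}
This holds for every $H$. If $I\subseteq H$, it says that $I$ is
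$\varphi$-invariant.

\medskip

\noindent
\textit{Step 3: the case $I\not\subseteq H$.}
As $K'\subseteq H$, we have $c_0\neq0$ and $I=W$. Thus $W/TW$ is cyclic of
order $p^a$, where $a\ges2$ is the valuation of $c_0$. Moreover $H\cap W=M$, so
$\varphi(M)\subseteq W$ by (\ref{eiso}). Since $HW=K$, the subgroup $H$
contains an element of the coset $gW$, and therefore $TM\subseteq H'$.

Because $p\mid c_1$, the equation $f(T)v=0$ gives
\[
c_0v=-T\,(c_1v+c_2Tv+\dots+c_nT^{n-1}v)\in TM,
\]
so $p^aW\subseteq TM$. Because $a\ges2$, we also have
$p^{a-1}TW\subseteq T(pW)\subseteq TM$. Hence
\[
p^{a-1}M=p^aW+p^{a-1}TW\subseteq TM\subseteq H' .
\]
Applying $\varphi$, we obtain $p^{a-1}\varphi(M)\subseteq K'=TW$. In the cyclic
group $W/TW$ of order $p^a$, the elements killed by $p^{a-1}$ form the subgroup
$M/TW$. Thus $\varphi(M)\subseteq M$, and $M$ is $\varphi$-invariant.
\end{proof}

\section{Results on hereditarily self-similar groups}\label{sgroups}

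\begin{proposition}\label{pscalar}
Let $p$ be odd, and let $G$ be a torsion-free $p$-adic analytic pro-$p$ group
of dimension $d<p$ that is strongly hereditarily self-similar of index $p$.
If $g\in G$ normalizes a non-trivial closed abelian subgroup $V$, then $g$ acts
on $V$ as a scalar.
\end{proposition}

\begin{proof}
We have $V\simeq\Zp^m$ with $m\les d\les p-1$. Let $A\in GL(V)$ be the action
of $g$. On $V/pV$ the operator $A$ has $p$-power order, so it is unipotent, and
$A^p-1\equiv(A-1)^p\equiv0$ modulo $p$. By Proposition \ref{pkey} applied to
$g^p$, the vectors $v$ and $A^pv$ are linearly dependent for every $v\in V$.
Hence $A^p$ is a scalar $\mu\in\Zp^*$.

If $\mu$ is not a $p$-th power in $\Qp$, then $X^p-\mu$ is irreducible
\cite[Chapter VI, Theorem 9.1]{Lang}. If it is, then $X^p-\mu$ is the product
of a linear factor and an irreducible factor of degree $p-1$, since the $p$-th
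cyclotomic polynomial is irreducible over $\Qp$.

Suppose that $A$ is not scalar. Its minimal polynomial divides $X^p-\mu$ and
has degree between $2$ and $m\les p-1$, so it is irreducible of degree $p-1$.
In particular, $A$ fixes no non-zero vector, and $m=d$. But then $V$ is open in
$G$, so it contains a positive power of $g$. This power is non-trivial, as $G$
is torsion-free, and it is fixed by $A$, a contradiction.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{tmain}.}
Suppose first that $d=1$. Then $G$ has an open normal subgroup $Z\simeq\Zp$.
Every $g\neq1$ has a non-trivial power in $Z$, so it acts trivially on $Z$.
Thus $Z$ is central, and $G'$ is finite by Schur's theorem, hence trivial. So
$G\simeq\Zp$. This group is isomorphic to all its non-trivial closed subgroups,
and it has the simple virtual endomorphism $px\mapsto x$.

We may therefore assume that $d\ges2$, so that $p$ is odd. The `if' part is
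Proposition \ref{peasy}. For the converse, we show that $G$ is of scalar type.
By Zorn's lemma there is a maximal closed abelian normal subgroup $V$ of $G$,
and $V\neq1$ because $G$ is solvable. By Proposition \ref{pscalar}, $G$ acts on
$V$ by scalars. It remains to prove that $C=C_G(V)$ equals $V$.

Suppose not, and let $B/V$ be the closure of the last non-trivial term of the
derived series of $C/V$. Then $B$ is a closed normal subgroup of $G$ that
properly contains $V$, and $B'\subseteq V\subseteq Z(B)$. For $b\in B$, the
subgroup $\gen{b}V$ is closed, abelian, and normal in $B$. By Proposition
\ref{pscalar}, each $x\in B$ acts on it as a scalar. This scalar is $1$,
because $x$ centralizes $V\neq1$. So $x$ commutes with $b$. Thus $B$ is
abelian, which contradicts the maximality of $V$.
\ep

\bigskip

\noindent
\textbf{Proof of Proposition \ref{psharp}.}
The ring $\cO=\Zp[\zeta]$ is a discrete valuation ring of rank $p-1$ over
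$\Zp$, with uniformizer $\pi=1-\zeta$ and residue field $\mathbb{F}_p$. The
unit $u=(1+p)\zeta$ lies in $1+\pi\cO$, and $u^p=(1+p)^p$ has infinite order.
So $\Gamma=\gen{u}\simeq\Zp$, and $G=\Gamma\ltimes\cO$ is a metabelian
torsion-free $p$-adic analytic pro-$p$ group of dimension $p$. Division by
$\pi$ is a simple virtual endomorphism $\pi\cO\to\cO$, so $G$ is self-similar
of index $p$ by Lemma \ref{lext}.

Let $S$ be a non-trivial closed subgroup of $G$. If $S$ does not project onto
$\Gamma$, then it lies in $\gen{u^p}\ltimes\cO$, which is of scalar type, and
Proposition \ref{peasy} applies. Otherwise $S\cap\cO$ is a module over
$\Zp[u]=\cO$, so it is zero or isomorphic to $\cO$, and $S\simeq\Zp$ or
$S\simeq G$. In all cases $S$ is self-similar of index $p$.

Finally, $G$ is $2$-generated because $\cO=\Zp[u]$, whereas $\Zp^p$ and
$G^p(s)$ map onto $(\mathbb{Z}/p\mathbb{Z})^p$.
\ep

\section{An open problem}\label{sopen}

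By Proposition \ref{psharp}, the list in Theorem \ref{tmain} is no longer
complete in dimension $p$. On the other hand, Proposition \ref{pkey} holds in
every dimension, which suggests that the following question is tractable.

\medskip

\noindent
\textbf{Question.} Which solvable torsion-free $p$-adic analytic pro-$p$ groups
of dimension at least $p$ are strongly hereditarily self-similar of index $p$?

\end{document}
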